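\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\one}{\mathbb{I}}
\newcommand{\SN}{\mathrm{SN}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\coev}{\mathrm{coev}}

\title{Cardy Correlators and Hidden Rationality\\ in Non-Rational String-Net Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
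\maketitle

\begin{abstract}
We study the string-net model of a unitary tensor category $\C$ that may have infinitely many simple objects. On a surface with one boundary circle, whose genus is large compared with the colors involved, we show that every finite-dimensional subrepresentation of the mapping class group comes from fusion categories of bimodules in $\C$. The invariant string-nets have a basis consisting of the images of the Cardy correlators of the bimodule categories. The bounds on the genus are explicit and do not depend on $\C$.
\end{abstract}

\section{Introduction}

A correlator of a two-dimensional conformal field theory is a vector in a space of conformal blocks that is fixed by the mapping class group. When the monodromy data come from a tensor category, string-nets turn such vectors into graphs drawn on a surface. In this paper we use string-nets to find the invariant vectors, and more generally the finite-dimensional subrepresentations, for categories that need not be rational.

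For rational theories, consistent systems of correlators were first built with three-dimensional topological field theory \cite{FRS}. Schweigert and Yang \cite[Theorem~4.5]{SY} showed that in the Cardy case the bulk correlators are string-nets which are empty away from the boundary. Their construction was extended to all rational theories, with boundaries and defects, in \cite{FSY1,FSY2}. Finite logarithmic theories are treated in \cite{Wo,HR}, and open correlators for non-finite categories in \cite{Ye}.

These works construct correlators, or classify families that are given on all surfaces and obey the sewing constraints. They do not say which vectors in one given space of blocks are invariant. For modular fusion categories, the relation between algebras and invariants is studied in \cite{AF,RR}, and it is an assumption in \cite{Ba,DS} that the invariants coming from algebras span all invariants in large genus. If the category has infinitely many simple objects, the spaces of blocks are infinite-dimensional and a more basic question arises: which of their vectors generate a finite-dimensional representation at all?

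We answer this question in a range of genera. Let $\C$ be a unitary tensor category and $\Sigma_g^1$ the surface of genus $g$ with one boundary circle. We write $\SN_\C(\Sigma_g^1)$ for its string-net space. For a fusion category this is the space of one-point blocks of the Cardy bulk object. Given a finite self-dual set $S$ of simple objects containing the unit, let $K_g(S)\subset\SN_\C(\Sigma_g^1)$ consist of the string-nets whose total color across every non-separating arc lies in $S$, and put
$$
w(S)=\sum_{i\in S}d_i^2 .
$$
Every finite-dimensional subrepresentation lies in some $K_g(S)$. A haploid symmetric Frobenius algebra $A$ in $\C$ gives an equivariant map $F_A$ from string-nets colored by $A$-bimodules to string-nets colored by $\C$. Our main result (Theorem~\ref{thm:rational}) is that
$$
K_g(S)=\sum_{(A,\D)}F_A\big(\SN_\D(\Sigma_g^1)\big)\qquad\text{for } g\ge 2w(S)^2,
$$
where $\D$ runs over the \emph{fusion} categories of $A$-bimodules with constituents in $S$. In this range, the finite-dimensional part of a non-rational model therefore comes entirely from rational ones. For a given bound on $w(S)$, finitely many fusion categories suffice for all $\C$ at once (Corollary~\ref{cor:finite}).

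The main step is a converse to the theorem of Schweigert and Yang, valid for every $\C$ (Theorem~\ref{thm:inv}):
$$
K_g(S)^{\Map(\Sigma_g^1)}=\bigoplus_{A}\mathbb{C}\,F_A(\emptyset)\qquad\text{for } g\ge 2w(S).
$$
Here $A$ runs over the isomorphism classes of such algebras with constituents in $S$. So each of these invariants is a combination of images of empty string-nets, that is, of Cardy correlators of bimodule categories. No sewing constraint is assumed. The main result follows by applying this statement to $\C\boxtimes\C^{\rm op}$.

The model for the main result is the theorem of Landesman and Litt \cite{LL} that a surface group representation of small rank with finite mapping class group orbit has finite image. Our methods are different, and adapt three older ideas. The pigeonhole argument of Section~\ref{sec:pigeon} is a categorical form of one used for finite groups by Dunfield and Thurston \cite{DT}. Recovering a tensor from its contractions, once an antisymmetrizer is known to vanish, is the method of \cite{Pr,DGLRS}. Lemma~\ref{lem:goursat} is related to Rehren's description of normal canonical tensor product subfactors \cite{Re}.

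Section~\ref{sec:sn} recalls string-nets and the maps $F_A$. Section~\ref{sec:systems} shows that systems of linear forms with bounded colors extend from small surfaces to all surfaces, and that they come from algebras. Section~\ref{sec:main} contains the two theorems and their consequences.

Our classification concerns finite linear combinations of graphs on surfaces with one boundary circle. Several boundary circles, Hilbert space completions and non-unitary categories are not treated. The bound on the genus for invariants has to depend on $S$ (Remark~\ref{rem:sharp}), but we do not claim that our bounds are optimal.

\section{String-net models}\label{sec:sn}

\subsection{Unitary tensor categories}

By a \emph{unitary tensor category} $\C$ we mean a semisimple rigid $C^*$-tensor category with simple unit $\one$. It carries its canonical spherical structure, which we take to be strict. We choose representatives $X_i$, $i\in\mathcal I$, of the simple objects, with $X_0=\one$ and $X_{\bar i}\cong X_i^\vee$. The set $\mathcal I$ may be infinite. The dimensions $d_i$ are positive.

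\begin{Definition}
A \emph{color set} is a finite subset $S\subset\mathcal I$ that contains $0$ and is closed under duality. Its \emph{weight} is $w(S)=\sum_{i\in S}d_i^2$. An object is \emph{supported in $S$} if all its simple constituents lie in $S$.
\end{Definition}

Let $(A,\mu,\eta,\Delta,\varepsilon)$ be a symmetric Frobenius algebra in $\C$ that is \emph{haploid}, i.e., $\dim\Hom(\one,A)=1$. We always normalize $\varepsilon\eta=1$, so the Frobenius structure is determined by the algebra structure. The bimodule endomorphism $\mu\Delta$ is a scalar, and $\varepsilon\mu\Delta\eta=\dim A$ by symmetry. Hence $\mu\Delta=\dim(A)\,\id$ and $A$ is separable. Its modules and bimodules thus form semisimple categories. The bimodule category ${}_A\C_A$ is spherical, with simple unit and with dimensions $\dim M/\dim A$, see \cite{Mu}. Up to isomorphism these algebras are the irreducible Q-systems \cite{CGGH}.

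We denote by $\mathcal A(S)$ the set of isomorphism classes of haploid symmetric Frobenius algebras supported in $S$.

\subsection{The string-net construction}\label{sec:construction}

A \emph{surface} is non-empty, compact and oriented, and each of its components has non-empty boundary. Diffeomorphisms and embeddings preserve orientation. The space $\SN(\Sigma)=\SN_\C(\Sigma)$ is spanned by $\C$-colored graphs in $\Sigma$, modulo the relations of the graphical calculus in discs \cite{Ki}. In this subsection and in Section~\ref{sec:pigeon} the graphs may end at a fixed finite set of colored boundary points, the \emph{boundary value}. Elsewhere the boundary value is empty unless we say otherwise.

An \emph{arc} is a properly embedded interval that avoids the boundary value. Its endpoints may slide along the boundary. For an oriented arc $\alpha$, let $P_\alpha^i$ be the operator that inserts, on the tensor product of the strands crossing $\alpha$, the projector onto its $X_i$-isotypic component. It is well defined on $\SN(\Sigma)$ because these projectors are natural. Operators belonging to disjoint arcs commute. The operators
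$$
P^S_\alpha=\sum_{i\in S}P^i_\alpha,\qquad Q_\alpha=P^0_\alpha
$$
do not depend on the orientation of $\alpha$. We write $\Sigma_\alpha$ for $\Sigma$ cut along $\alpha$, and $\iota_\alpha\colon\SN(\Sigma_\alpha)\to\SN(\Sigma)$ for the map induced by inclusion.

A \emph{disc decomposition} is a finite set of disjoint arcs that cuts $\Sigma$ into discs. Any set of disjoint arcs extends to one. Any two disc decompositions are joined by a sequence in which one arc is added or removed at a time, see \cite{Ha}. Given a coloring $c$ of the arcs by simple objects, let $U_D(c)$ be the tensor product of the colors around the disc $D$. Placing one coupon in each disc gives an isomorphism
\begin{equation}\label{eq:cut}
\bigoplus_c\bigotimes_D\Hom\big(\one,U_D(c)\big)\xrightarrow{\ \cong\ }\SN(\Sigma),
\end{equation}
see \cite[Section~5]{Ki}. The inverse decomposes the strands crossing each arc into simple objects. This is a finite sum for each graph, so finiteness of $\mathcal I$ is not needed.

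On the oppositely oriented surface $\overline\Sigma$, coupons lie in $\Hom(U_D(c),\one)$. For $x=\bigotimes x_D$ on $\Sigma$ and $y=\bigotimes y_D$ on $\overline\Sigma$ with the same coloring $c$, put
\begin{equation}\label{eq:pair}
(y,x)=\prod_\alpha d_{c(\alpha)}^{-1}\prod_D y_D\circ x_D .
\end{equation}
Different colorings pair to zero. Taking adjoints of coupons gives an antilinear bijection $x\mapsto x^\dagger$ from $\SN(\Sigma)$ to $\SN(\overline\Sigma)$.

\begin{Proposition}\label{prop:inner}
The pairing \eqref{eq:pair} is independent of the disc decomposition, and $\langle x,x'\rangle=(x^\dagger,x')$ is a diffeomorphism invariant inner product. The $P_\alpha^i$ are orthogonal projectors, and $\iota_\alpha$ is an isometry onto the image of $Q_\alpha$.
\end{Proposition}

\begin{proof}
Let an additional arc split a disc in two. If $x_1,x_2$ are joined along $X_i$ and $y_1,y_2$ along $X_j$, then Schur's lemma gives $\delta_{ij}d_i^{-1}(y_1x_1)(y_2x_2)$ for the composite of the joined coupons. So adding an arc does not change \eqref{eq:pair}. The other claims follow by using a decomposition that contains $\alpha$.
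\end{proof}

We put $q_\alpha=\iota_\alpha^{-1}Q_\alpha\colon\SN(\Sigma)\to\SN(\Sigma_\alpha)$.

\subsection{String-nets from Frobenius algebras}

Let $A$ be a haploid symmetric Frobenius algebra and $M_1,\dots,M_k$ be $A$-bimodules. Call a morphism $M_1\otimes\cdots\otimes M_k\to\one$ \emph{balanced} if, for each $i$ modulo $k$, the right action on $M_i$ and the left action on $M_{i+1}$ give the same result. Composition with $\varepsilon$ identifies the bimodule morphisms $M_1\otimes_A\cdots\otimes_AM_k\to A$ with the balanced morphisms. The dual of a bimodule $M$ is $M^\vee$, and its evaluation corresponds to the evaluation of $\C$.

After transposing, every coupon of ${}_A\C_A$ is thus a coupon of $\C$. Contracting an edge between two different coupons gives the same result in both categories. Applying this to the coupons of a disc decomposition, we get a map
$$
F_A\colon\ \SN_{{}_A\C_A}(\Sigma)\to\SN_\C(\Sigma)
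$$
that is unchanged when an arc is removed. It is therefore independent of the decomposition and commutes with diffeomorphisms. This map is the universal correlator of \cite{FSY2}, up to normalization.

\begin{Definition}
The \emph{correlator} of $A$ is $v^A(\Sigma)=F_A(\emptyset)$. The associated linear form on $\SN(\Sigma)$ is $\varphi^A=\big(v^A(\overline\Sigma),-\big)$.
\end{Definition}

Thus $v^A$ is the graph dual to a disc decomposition, with all edges colored by $A$ and the transposes of the iterated products $\varepsilon\mu^{(k)}$ at the vertices. For $A=\one$ it is the empty string-net. The projector of $A$ onto its unit component is $\eta\varepsilon$. Using a decomposition that contains $\alpha$, we get for every arc $\alpha$ and $A\in\mathcal A(S)$
\begin{equation}\label{eq:vA}
q_\alpha v^A(\Sigma)=v^A(\Sigma_\alpha),\qquad P^S_\alpha v^A(\Sigma)=v^A(\Sigma).
\end{equation}

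\begin{Lemma}\label{lem:contraction}
Let $x=\bigotimes x_D$ as in \eqref{eq:cut}. Assign to a disc with coupon $x_D\colon\one\to Y_1\otimes\cdots\otimes Y_k$ the multilinear form
$$
(a_1,\dots,a_k)\mapsto\varepsilon\mu^{(k)}(a_1\otimes\cdots\otimes a_k)\,x_D,\qquad a_r\in\Hom(Y_r,A).
$$
Assign to an arc colored by $X$ the inverse of the pairing $(a,b)\mapsto\varepsilon\mu(a\otimes b)\coev_X$ between $\Hom(X,A)$ and $\Hom(X^\vee,A)$. Then $\varphi^A(x)$ is the complete contraction of these tensors.
\end{Lemma}

\begin{proof}
Choose bases $a_r,b_r$ such that $\varepsilon\mu(a_r\otimes b_s)$ is $\delta_{rs}$ times the evaluation of $X$. The $X$-component of an $A$-colored edge is then $\sum_r a_r\otimes b_r$. The pairing takes the values $\delta_{rs}\dim X$, so its inverse is $(\dim X)^{-1}\sum_r a_r\otimes b_r$. This reproduces \eqref{eq:pair}.
\end{proof}

\section{Consistent systems with bounded colors}\label{sec:systems}

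Throughout this section $S$ is a color set, $w=w(S)$ and $N=\lfloor w\rfloor$.

\subsection{A pigeonhole principle}\label{sec:pigeon}

A \emph{$k$-star} in $\Sigma$ is an embedded tree with one interior vertex and $k+1$ legs $\ell_0,\dots,\ell_k$ that end on $\partial\Sigma$, away from the boundary value. Two legs form an arc $\alpha_{ij}=\ell_i\cup\ell_j$, and we abbreviate $Q_{\alpha_{ij}}$ to $Q_{ij}$, and so on. For an $N$-star $T$ put
$$
H_T=\sum_{i<j}\big(Q_{ij}+1-P^S_{ij}\big).
$$

\begin{Lemma}\label{lem:pigeon}
The operator $H_T$ is invertible.
\end{Lemma}

\begin{proof}
A neighborhood of $T$ is a polygon whose sides are arcs disjoint from all $\alpha_{ij}$. Complete the sides to a disc decomposition. Then $H_T$ preserves the finite-dimensional summands in \eqref{eq:cut}, so it suffices to prove injectivity. Since $H_T$ is a sum of orthogonal projectors, a vector $x$ in its kernel satisfies $Q_{ij}x=0$ and $P^S_{ij}x=x$ for all $i\ne j$.

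Remove a small disc around the vertex of $T$ to get a surface $\Sigma^\circ$. Let $\pi\colon\SN(\Sigma^\circ)\to\SN(\Sigma)$ be induced by inclusion. Each $\ell_i$ is an arc in $\Sigma^\circ$, and cutting along it gives back $\Sigma$ up to isotopy. We obtain isometries $J_i\colon\SN(\Sigma)\to\SN(\Sigma^\circ)$ with $\pi J_i=\id$ and $J_i^*=\pi Q_{\ell_i}$. If a graph avoids $\ell_i$, the strands that cross $\ell_j$ are exactly those that cross $\alpha_{ij}$. Hence
$$
J_j^*J_i=Q_{ij}\qquad(i\ne j).
$$
So $J_0x,\dots,J_Nx$ are mutually orthogonal, and each has norm $\|x\|$.

Let $L_k$ add a loop colored by $X_k$ around the new hole, and put
$$
z=\sum_{k\in S}d_k\,L_kJ_0x .
$$
The vectors $L_kJ_0x$ have different colors on $\ell_0$, so they are orthogonal. Each has norm $\|x\|$, since in \eqref{eq:pair} the loop contributes $d_k$ and the arc $\ell_0$ contributes $d_k^{-1}$. Thus $\|z\|^2=w\|x\|^2$.

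For any object $U$, take the projector onto the unit component of $U\otimes X_k$. Its partial trace over $X_k$ is $d_k^{-1}$ times the $X_{\bar k}$-isotypic projector of $U$. With suitable orientations this gives $J_i^*L_kJ_0=d_k^{-1}P^{\bar k}_{0i}$ for $i\ne0$. Therefore $J_i^*z=P^S_{0i}x=x$ for $i\neq0$, and clearly $J_0^*z=x$. Bessel's inequality for $z$ and the vectors $J_ix$ yields
$$
(N+1)\|x\|^2\le\|z\|^2=w\|x\|^2 .
$$
As $N+1>w$, we conclude that $x=0$.
\end{proof}

Every string-net can thus be written as
\begin{equation}\label{eq:reduce}
x=\sum_{i<j}Q_{ij}H_T^{-1}x+\sum_{i<j}\big(1-P^S_{ij}\big)H_T^{-1}x .
\end{equation}
If an arc $\alpha$ is disjoint from $T$, then $P^S_\alpha$ and $q_\alpha$ commute with $H_T$, hence also with $H_T^{-1}$.

\subsection{Extension to all surfaces}

Let $\Sigma$ be connected, of genus $\gamma$ with $n$ boundary circles, and put
$$
b(\Sigma)=\dim H_1(\Sigma,\partial\Sigma;\mathbb F_2)=2\gamma+n-1 .
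$$
A disjoint union of arcs and stars is \emph{non-separating} if its complement is connected. By Lefschetz duality, this holds exactly when the classes of the arcs, together with the classes of the $\alpha_{0i}$ of each star, are linearly independent in $H_1(\Sigma,\partial\Sigma;\mathbb F_2)$. Cutting along a non-separating arc lowers $b$ by $1$, and cutting along a non-separating $k$-star lowers it by $k$.

A \emph{cut system} is a disc decomposition with a single disc $D$. Its \emph{corners} are the segments of $\partial D$ that lie in $\partial\Sigma$. Assign to each corner the class of an arc in $D$ that joins it to a fixed corner. These classes affinely span $H_1(\Sigma,\partial\Sigma;\mathbb F_2)$, since consecutive corners differ by the class of an arc of the cut system. A star in $D$ is determined up to isotopy by the corners at which it ends, and it is non-separating exactly when they are affinely independent. In particular, non-separating $k$-stars exist whenever $b(\Sigma)\ge k$.

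\begin{Definition}
Consider a class of connected surfaces that is closed under diffeomorphisms and under cutting along non-separating arcs. An \emph{$S$-system} on this class is a family of linear forms $\varphi_\Sigma$ on $\SN(\Sigma)$, compatible with all diffeomorphisms, such that
\begin{equation}\label{eq:system}
\varphi_\Sigma\circ Q_\alpha=\varphi_{\Sigma_\alpha}\circ q_\alpha,\qquad\varphi_\Sigma\circ P^S_\alpha=\varphi_\Sigma
\end{equation}
for every non-separating arc $\alpha$.
\end{Definition}

By \eqref{eq:vA}, the forms $\varphi^A$ with $A\in\mathcal A(S)$ are $S$-systems. We drop the subscript $\Sigma$ when it is clear.

\begin{Proposition}\label{prop:extend}
An $S$-system is determined by its restriction to the surfaces with $b<N$. Every $S$-system on the connected surfaces with $b\le2N$ extends to all connected surfaces.
\end{Proposition}

\begin{proof}
For a non-separating $N$-star $T$ in $\Sigma$, put
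$$
\varphi_T(x)=\sum_{i<j}\varphi\big(q_{ij}H_T^{-1}x\big).
$$
This involves only surfaces with smaller $b$. If the system is defined on $\Sigma$, then \eqref{eq:reduce} and \eqref{eq:system} give
\begin{equation}\label{eq:phiT}
\varphi_\Sigma=\varphi_T .
\end{equation}
The first claim follows by induction on $b$. For the second, let $b=b(\Sigma)\ge2N+1$ and suppose that the system is defined for all smaller values of $b$. We show that $\varphi_T$ does not depend on $T$.

\emph{Step 1. If an arc $\alpha$ is disjoint from $T$ and $T\cup\alpha$ is non-separating, then}
\begin{equation}\label{eq:step1}
\varphi_T\circ Q_\alpha=\varphi\circ q_\alpha,\qquad\varphi_T\circ P_\alpha^S=\varphi_T .
\end{equation}
The arc $\alpha$ is non-separating in each $\Sigma_{\alpha_{ij}}$. The second equation follows at once from \eqref{eq:system} on these surfaces. For the first, \eqref{eq:system} gives
$$
\varphi_T(Q_\alpha x)=\sum_{i<j}\varphi\big(q_\alpha q_{ij}H_T^{-1}x\big)=\sum_{i<j}\varphi\big(q_{ij}H_T^{-1}q_\alpha x\big).
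$$
The last sum equals $\varphi(q_\alpha x)$, by \eqref{eq:phiT} for the surface $\Sigma_\alpha$.

\emph{Step 2. If $T,T'$ are disjoint and $T\cup T'$ is non-separating, then $\varphi_T=\varphi_{T'}$.}
Expand $x$ by \eqref{eq:reduce} for the star $T'$, apply $\varphi_T$, and use Step~1 for the arcs of $T'$.

\emph{Step 3. If $T,T'$ lie in a common non-separating $(N+1)$-star, then $\varphi_T=\varphi_{T'}$.}
Cutting along the larger star leaves a connected surface with $b-N-1\ge N$ in place of $b$. That surface contains a non-separating $N$-star $T''$, whose ends we slide to $\partial\Sigma$. Step~2 gives $\varphi_T=\varphi_{T''}=\varphi_{T'}$.

\emph{Step 4. All non-separating $N$-stars in the disc of one cut system give the same form.}
An affine basis consists of $b+1$ corners. By Step~3, all its subsets with $N+1$ elements give the same form. Any two affine bases are joined by exchanging one corner at a time, and consecutive bases share $b\ge N+1$ corners. Every affinely independent set of corners lies in a basis, so the claim follows.

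\emph{Step 5. The form in Step 4 does not depend on the cut system.}
The cut systems contained in a disc decomposition correspond to the spanning trees of its dual graph, and spanning trees are joined by exchanges of single edges. Since disc decompositions are connected under adding and removing arcs, it suffices to compare two cut systems that differ by replacing one arc with a disjoint arc. Their union cuts $\Sigma$ into two discs. The affine spans of the corners of the first cut system that meet these two discs intersect, and together they span a space of dimension $b$. So one of them has dimension at least $b/2>N$. The corresponding disc contains a non-separating $N$-star, which is disjoint from both cut systems.

Every star is disjoint from some cut system: complete the sides of its polygon to a disc decomposition and pass to a spanning tree. Hence $\varphi_\Sigma:=\varphi_T$ is independent of $T$, and thus compatible with diffeomorphisms. For a non-separating arc $\alpha$, choose $T$ non-separating in $\Sigma_\alpha$. Then \eqref{eq:step1} gives \eqref{eq:system}.
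\end{proof}

\subsection{Recovering the algebra}

We now allow disconnected surfaces, and boundary values whose points lie in disjoint numbered boundary intervals, one point in each. We call these intervals \emph{windows}.

Define a category $\W$ as follows. Its objects are finite sequences of objects of $\C$, written $V_{Y_1}\otimes\cdots\otimes V_{Y_k}$. To define the morphisms from this object to $V_{Z_1}\otimes\cdots\otimes V_{Z_l}$, consider all surfaces with $k$ windows through which lines $Y_1,\dots,Y_k$ leave and $l$ windows through which lines $Z_1,\dots,Z_l$ enter. Take the direct sum of their string-net spaces, modulo the relations
\begin{equation}\label{eq:rel}
x\sim f_*x,\qquad x\sim\iota_\alpha x,\qquad x\sim P_\alpha^Sx .
\end{equation}
Here $f$ is any diffeomorphism that respects the windows, and $\alpha$ is any arc that avoids them.

Composition glues windows, and the tensor product is disjoint union. The identity of $V_Y$ is a strip with one $Y$-line, and the identity of the unit $\mathbf 1$ is the empty disc. Bent strips exhibit $V_{Y^\vee}$ as dual to $V_Y$. So $\W$ is a linear rigid symmetric monoidal category, which we complete under direct sums and idempotents. Put $R=\End_\W(\mathbf 1)$, and write $[x]\in R$ for the class of a string-net without windows. By \eqref{eq:vA}, each $\varphi^A$ with $A\in\mathcal A(S)$ is a character of the commutative algebra $R$.

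The category $\W$ has the following further structure.
\begin{itemize}\itemsep=0pt
\item Strips with a coupon make $Y\mapsto V_Y$ a contravariant linear functor. The object $V_i:=V_{X_i}$ is zero for $i\notin S$, by the third relation.
\item Discs with one window colored by $\one$ give $\mathsf u\colon\mathbf 1\to V_0$ and $\mathsf e\colon V_0\to\mathbf 1$. They are mutually inverse, by the second relation.
\item A disc in which two lines enter through one window and leave through two gives $\mathsf m\colon V_Y\otimes V_Z\to V_{Y\otimes Z}$. It is natural and associative, with unit $\mathsf u$.
\item The morphism $\mathsf m$ is a split monomorphism. Indeed, composing it with its mirror image gives a disc with two parallel lines, which the second relation cuts into two strips.
\end{itemize}
A disc with a coupon $x_D$ whose $k$ legs leave through separate windows is the morphism $\mathsf e\circ V(x_D)\circ\mathsf m^{(k)}$. In particular, the evaluation $V_Y\otimes V_{Y^\vee}\to\mathbf 1$ is $\mathsf e\circ V(\coev_Y)\circ\mathsf m$. Consequently $[x]$ is given by the contraction of Lemma~\ref{lem:contraction}, with $V_Y,\mathsf m,\mathsf e$ in place of $\Hom(Y,A),\mu,\varepsilon$.

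\begin{Lemma}\label{lem:B}
There is an algebra $B\in\C$ with $\Hom_\C(Y,B)\cong\Hom_\W(\mathbf 1,V_Y)$ naturally in $Y$, whose product is induced by $\mathsf m$. In particular, $R=\Hom_\C(\one,B)$ is finite-dimensional.
\end{Lemma}

\begin{proof}
By attaching empty bands, we can represent any morphism $\mathbf 1\to V_Y$ on connected surfaces. If $b\ge N$, choose a non-separating $N$-star that avoids the window. Then \eqref{eq:reduce} and \eqref{eq:rel} rewrite the string-net on connected surfaces with smaller $b$. There are finitely many connected surfaces with one window and $b<N$. Each contributes a finite-dimensional space, by \eqref{eq:cut} and the third relation.

The functor $Y\mapsto\Hom_\W(\mathbf 1,V_Y)$ thus takes finite-dimensional values and vanishes on $X_i$ for $i\notin S$. So it is represented by an object $B$ of $\C$, and $\mathsf m,\mathsf u$ make $B$ an algebra.
\end{proof}

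Write $R=\prod_\chi R_\chi$ as a product of local algebras, indexed by the characters $\chi$ of $R$, and let $1_\chi$ be the unit of $R_\chi$. The idempotent $1_\chi$ cuts out a direct factor $\W_\chi$ of $\W$ and a non-zero direct factor $B_\chi$ of $B$.

\begin{Lemma}\label{lem:wedge}
For each $\chi$ and $i\in S$ there is an integer $n_i\ge0$ such that $\dim V_i=n_i$ and $\Lambda^{n_i+1}V_i=0$ in $\W_\chi$.
\end{Lemma}

\begin{proof}
Put $Y=X_i^{\otimes k}$. The endomorphisms of the right $B$-module $Y\otimes B$ are
$$
\End_B(Y\otimes B)\cong\Hom_\C(Y^\vee\otimes Y,B)\cong\Hom_\W(\mathbf 1,V_{Y^\vee\otimes Y}).
$$
In the middle space, the product of $a$ and $a'$ is $\mu(a\otimes a')(\id\otimes\coev_Y\otimes\id)$. The trace in $\C$ of the endomorphism corresponding to $a$ is the trace of left multiplication on $B$ by $a\circ\coev_{Y^\vee}\in R$.

Regard $f\in\End_\W(V_i^{\otimes k})$ as a morphism $\mathbf 1\to V_{X_i^\vee}^{\otimes k}\otimes V_{X_i}^{\otimes k}$, and put $\Phi(f)=\mathsf m^{(2k)}\circ f$. The map $\Phi$ is injective, because $\mathsf m$ is a split monomorphism. The morphism $V(\coev_{X_i})\circ\mathsf m$ is the evaluation followed by $\mathsf u$. Using this $k$ times, together with associativity and the unit law, we get
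$$
\Phi(f)\Phi(f')=\Phi(f'f),\qquad\Phi(f)\circ\coev_{Y^\vee}=\tr_\W f .
$$
Let $f$ be an idempotent in $\W_\chi$. Then $\Phi(f)$ is an idempotent endomorphism of $Y\otimes B$. An element $r\in R_\chi$ acts on $B_\chi$ as $\chi(r)$ plus a nilpotent endomorphism. Hence
$$
\dim_\C\big(\mathrm{im}\,\Phi(f)\big)=\chi(\tr_\W f)\,\dim_\C B_\chi .
$$
Non-zero objects of $\C$ have positive dimension. So $\chi(\tr_\W f)\ge0$, with equality only if $f=0$.

Apply this to the antisymmetrizer on $V_i^{\otimes k}$ in $\W_\chi$. Its trace is $\binom{\delta}{k}$, where $\delta=\dim V_i\in R_\chi$. The number $n_i=\chi(\delta)$ satisfies $\binom{n_i}{k}\ge0$ for all $k$, so it is a non-negative integer. For $k=n_i+1$ we have equality, so this antisymmetrizer vanishes. Its trace then vanishes too, which gives $\delta(\delta-1)\cdots(\delta-n_i)=0$. All factors but the last are invertible in the local algebra $R_\chi$. Thus $\delta=n_i$.
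\end{proof}

For $\mathbf n=(n_i)_{i\in S}$ with $n_0=1$, put $A_{\mathbf n}=\bigoplus_iX_i\otimes\mathbb C^{n_i}$ and $G=\prod_i\mathrm{GL}_{n_i}(\mathbb C)$. Let $\mathfrak X_{\mathbf n}$ be the affine $G$-scheme of normalized symmetric Frobenius structures on $A_{\mathbf n}$. Its coordinates are the components of $\mu,\eta,\varepsilon$ and of the inverse pairings of Lemma~\ref{lem:contraction}. Its equations are associativity, the unit law, $\varepsilon\eta=1$, symmetry of the pairings, and the condition that the inverse pairings be inverse to them. The next statement is a form of Ocneanu rigidity, cf.\ \cite{ENO}.

\begin{Lemma}\label{lem:rigid}
The scheme $\mathfrak X_{\mathbf n}$ is reduced, and it is a finite union of open and closed $G$-orbits.
\end{Lemma}

\begin{proof}
Let $A$ be a point and $\mu'$ a first order deformation of its product. Then $\mu'$ is a Hochschild cocycle. Let $s=\Delta\eta/\dim A$ be the separability idempotent. The cocycle identity shows that $\mu'$ is the coboundary of
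$$
\mu\circ(\id\otimes\mu')\circ(s\otimes\id)\in\End_\C(A)=\mathrm{Lie}(G).
$$
The remaining coordinates are determined by the product, also to first order. So the Zariski tangent space at $A$ is the tangent space of the orbit. Hence the scheme is smooth at $A$ and the orbit is open. The claims follow, as the scheme is of finite type.
\end{proof}

\begin{Proposition}\label{prop:R}
The set $\mathcal A(S)$ is finite, and the characters $\varphi^A$, $A\in\mathcal A(S)$, form a basis of the dual space $R^*$.
\end{Proposition}

\begin{proof}
Fix $\chi$ and take $\mathbf n$ from Lemma~\ref{lem:wedge}. We have $n_0=1$, since $V_0\cong\mathbf 1$. By the two fundamental theorems of invariant theory, an object of dimension $n$ with $\Lambda^{n+1}=0$ is the image of $\mathbb C^n$ under a linear symmetric monoidal functor from $\mathrm{Rep}\,\mathrm{GL}_n$, see \cite[Section~10]{De}. We thus get such a functor $\Psi\colon\mathrm{Rep}\,G\to\W_\chi$ with $\Psi(\mathbb C^{n_i})=V_i$.

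As $\mathrm{Rep}\,G$ is semisimple,
$$
\Omega=\bigoplus_{U\in\mathrm{Irr}\,G}U^*\otimes\Hom_{\W_\chi}\big(\mathbf 1,\Psi(U)\big)
$$
is a commutative algebra with a $G$-action, and $\Omega^G=R_\chi$. Moreover $\Hom(\Psi U,\Psi U')\cong(\Omega\otimes\Hom_{\mathbb C}(U,U'))^G$, compatibly with composition and tensor products. The components of $\mathsf m,\mathsf u,\mathsf e$ and of the coevaluations of $\W_\chi$ therefore become tensors with entries in $\Omega$, and they satisfy the equations of $\mathfrak X_{\mathbf n}$. This gives an equivariant homomorphism $\rho\colon\mathbb C[\mathfrak X_{\mathbf n}]\to\Omega$.

For a string-net $x$, the contraction of Lemma~\ref{lem:contraction} is an invariant regular function $f_x$ on $\mathfrak X_{\mathbf n}$, and $\rho(f_x)=1_\chi[x]$. By Lemma~\ref{lem:rigid}, $f_x=\sum_A\varphi^A(x)\,1_A$, where $1_A$ is the indicator function of the orbit of $A$. The $\rho(1_A)$ are orthogonal idempotents with sum $1_\chi$ in the local algebra $R_\chi$. So exactly one of them is non-zero, and for this $A$ we have
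$$
1_\chi[x]=\varphi^A(x)\,1_\chi\qquad\text{for all }x .
$$
Hence $R_\chi=\mathbb C$ and $\chi=\varphi^A$. Thus $R$ is semisimple, and all its characters come from $\mathcal A(S)$.

It remains to see that non-isomorphic algebras give different characters. On an annulus with an $X_i$-colored core, $\varphi^A$ takes the value $\dim\Hom(X_i,A)$, so it determines $\mathbf n$. Two distinct orbits in $\mathfrak X_{\mathbf n}$ are closed, so an invariant polynomial in the coordinates separates them. By the first fundamental theorem, it is a linear combination of complete contractions of the structure tensors. The same contraction of $\mathsf m,\mathsf u,\mathsf e$ and the coevaluations defines an element $[x]\in R$, and by Lemma~\ref{lem:contraction} its value on $A$ is $\varphi^A(x)$.
\end{proof}

\section{The one-point blocks}\label{sec:main}

\subsection{Invariant string-nets}

For a color set $S$, put
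$$
K_g(S)=\big\{x\in\SN(\Sigma_g^1)\ \big|\ P^S_\alpha x=x\ \text{for all non-separating arcs }\alpha\big\}.
$$
This space is preserved by $\Map(\Sigma_g^1)$. It is finite-dimensional by \eqref{eq:cut}, because a cut system consists of non-separating arcs. Conversely, all non-separating arcs lie in one mapping class group orbit. So a finite-dimensional subrepresentation lies in $K_g(S)$ for a smallest color set $S$, which can be read off from a single arc. We call $w(S)$ the \emph{weight} of the subrepresentation.

\begin{Theorem}\label{thm:inv}
Let $\C$ be a unitary tensor category, $S$ a color set and $g\ge2w(S)$. Then the correlators $v^A(\Sigma_g^1)=F_A(\emptyset)$, $A\in\mathcal A(S)$, form a basis of the space of $\Map(\Sigma_g^1)$-invariant vectors in $K_g(S)$.
\end{Theorem}

\begin{proof}
The correlators are invariant, and they lie in $K_g(S)$ by \eqref{eq:vA}. The surface $\overline{\Sigma_g^1}$ is diffeomorphic to $\Sigma_g^1$, and the pairing \eqref{eq:pair} is non-degenerate. It therefore suffices to show that the $\varphi^A$ form a basis of the invariant linear forms $\varphi$ on $\SN(\Sigma_g^1)$ that satisfy $\varphi\circ P^S_\alpha=\varphi$ for all non-separating $\alpha$.

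Call an embedding $e$ of a surface $\Sigma$ into the interior of $\Sigma_h^1$ \emph{good} if its complement is connected. The classification of surfaces gives the following facts.
\begin{itemize}\itemsep=0pt
\item Two good embeddings of $\Sigma$ differ by a diffeomorphism of $\Sigma_h^1$ that fixes the boundary.
\item Every surface has a good embedding for large $h$. A connected surface of genus $\gamma$ with $n$ boundary circles has one if $\gamma+n-1\le h$, in particular if $b(\Sigma)\le h$.
\item The restriction of a good embedding to $\Sigma_\alpha$ is good.
\item An arc $\alpha$ in $\Sigma$ can be prolonged through the complement to an arc $\alpha'$ in $\Sigma_h^1$, with $P^S_{\alpha'}e_*=e_*P^S_\alpha$. The arc $\alpha'$ is non-separating if $\alpha$ is. It can always be chosen non-separating if the complement has positive genus.
\end{itemize}

Given $\varphi$, the forms $\varphi\circ e_*$ are thus an $S$-system on the connected surfaces that have a good embedding in $\Sigma_g^1$. Since $g\ge2N$, this class contains all connected surfaces with $b\le2N$. By Proposition~\ref{prop:extend}, the restriction to those surfaces extends to an $S$-system $\widetilde\varphi$ on all connected surfaces. By the uniqueness part of the same proposition, $\widetilde\varphi=\varphi$ on $\Sigma_g^1$.

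For an arbitrary surface $\Sigma$, consider $\widetilde\varphi_{\Sigma_h^1}\circ e_*$, where $e$ is a good embedding and $h$ is large. This form does not depend on $e$. It does not depend on $h$ either, because $\Sigma_h^1$ arises from $\Sigma_{h+1}^1$ by cutting along two non-separating arcs. By the facts above, these forms respect the relations \eqref{eq:rel}. They define an element of $R^*$ that restricts to $\varphi$. By Proposition~\ref{prop:R}, $\varphi$ is a linear combination of the $\varphi^A$.

Finally, suppose that a combination $\psi$ of the $\varphi^A$ vanishes on $\Sigma_g^1$. The target of a good embedding arises from its image by attaching a collar and bands, so $\psi\circ e_*=\psi$ by \eqref{eq:vA}. Thus $\psi$ vanishes on all connected surfaces with $b\le g$, and by Proposition~\ref{prop:extend} on all connected surfaces. String-nets on these span $R$. By Proposition~\ref{prop:R}, the coefficients of $\psi$ are zero.
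\end{proof}

\begin{Remark}
Let $\C$ be a fusion category. The idempotent completed category of boundary values on a circle is equivalent to the Drinfeld center \cite{Ki}. The empty boundary value corresponds to $\bigoplus_iX_i^\vee\otimes X_i$ with the non-crossing half-braiding, which is the bulk object $\widetilde F$ of \cite{SY}. So $\SN(\Sigma_g^1)$ is the space of one-point blocks of $\widetilde F$, and the correlator of \cite[Theorem~4.5]{SY} corresponds, up to normalization, to the empty string-net. In this sense $v^A$ is the image of the Cardy correlator of ${}_A\C_A$.
\end{Remark}

\subsection{Rationality}

A \emph{rational pair} supported in $S$ consists of an algebra $A\in\mathcal A(S)$ and a full fusion subcategory $\D\subset{}_A\C_A$ whose objects, regarded in $\C$, are supported in $S$. There are finitely many such pairs. Indeed, $\mathcal A(S)$ is finite, and each simple object of $\D$ is a summand of some $A\otimes X_i\otimes A$ with $i\in S$.

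\begin{Lemma}\label{lem:goursat}
Let $\C,\C'$ be unitary tensor categories, and let $B=\bigoplus_jB_j\boxtimes X'_j$ be a haploid symmetric Frobenius algebra in $\C\boxtimes\C'$, where the $X'_j$ are the simple objects of $\C'$. Then $A=B_0$ is a haploid symmetric Frobenius algebra in $\C$. The direct sums of summands of the $A$-bimodules $B_j$ form a fusion subcategory $\D\subset{}_A\C_A$, and
$$
v^B(\Sigma)\in F_A\big(\SN_\D(\Sigma)\big)\otimes\SN_{\C'}(\Sigma).
$$
\end{Lemma}

\begin{proof}
The object $A\boxtimes\one$ is a subalgebra of $B$, so each $B_j$ is an $A$-bimodule. The Frobenius pairing identifies $B_{\bar j}$ with the dual bimodule of $B_j$. In particular, it is non-degenerate on $A$. The category $\D$ has finitely many simple objects, contains $A$, and is closed under duals.

To see that it is closed under $\otimes_A$, write $Z_l\in\C$ for the multiplicity object of $X'_l$ in an object $Z\in\C\boxtimes\C'$. Take the $A$-$B$-bimodule $Z=(\one\boxtimes X_j'^{\,\vee})\otimes B$, for which $Z_0\cong B_j$. The right action gives a morphism of $A$-$B$-bimodules
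$$
\theta\colon\ (B_j\boxtimes\one)\otimes_AB\to Z .
$$
Since $B_0=A$, its component $\theta_0$ is an isomorphism, so $(\ker\theta)_0=0$. The source of $\theta$ is generated as a right $B$-module by its $0$-component. It therefore has no non-zero module morphism to $\ker\theta$. But $\ker\theta$ is a direct summand of the source, because $B$-modules are semisimple. Hence $\theta$ is injective. Its $l$-component is an embedding of $A$-bimodules
$$
B_j\otimes_AB_l\hookrightarrow\bigoplus_mB_m\otimes\Hom_{\C'}\big(X'_l,X_j'^{\,\vee}\otimes X'_m\big),
$$
so $B_j\otimes_AB_l\in\D$.

By \eqref{eq:cut}, $\SN_{\C\boxtimes\C'}(\Sigma)=\SN_\C(\Sigma)\otimes\SN_{\C'}(\Sigma)$. The coupons of $v^B$ are balanced over $B$, hence over $A$. Expanding them in bases of coupons of $\C'$, we find that the $\C$-factors are balanced coupons with legs colored by the $B_j$. This proves the last claim.
\end{proof}

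\begin{Theorem}\label{thm:rational}
Let $\C$ be a unitary tensor category, $S$ a color set and $g\ge2w(S)^2$. Then
$$
K_g(S)=\sum_{(A,\D)}F_A\big(\SN_\D(\Sigma_g^1)\big),
$$
where the sum runs over the rational pairs supported in $S$.
\end{Theorem}

\begin{proof}
Write $\Sigma=\Sigma_g^1$. To see that the right-hand side lies in $K_g(S)$, compute $F_A$ with a disc decomposition that contains a given arc $\alpha$. The only strand crossing $\alpha$ is then colored by an object of $\D$, which is supported in $S$.

For the converse, let $\C^{\rm op}$ be $\C$ with the reversed tensor product. Then $\SN_{\C^{\rm op}}(\Sigma)=\SN_\C(\overline\Sigma)$. Choose an orthonormal basis $(x_r)$ of $K_g(S)$ and put
$$
u=\sum_rx_r\otimes x_r^\dagger\in\SN_{\C\boxtimes\C^{\rm op}}(\Sigma).
$$
The mapping class group acts unitarily on $K_g(S)$ by Proposition~\ref{prop:inner}, so $u$ is invariant. It lies in $K_g(S\times S)$, and $w(S\times S)=w(S)^2$. Theorem~\ref{thm:inv} for $\C\boxtimes\C^{\rm op}$ shows that $u$ is a linear combination of correlators $v^B$ with $B\in\mathcal A(S\times S)$.

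Lemma~\ref{lem:goursat} attaches to each such $B$ a rational pair $(A,\D)$ supported in $S$. Applying any linear form to the second tensor factor of $v^B$ gives a vector in $F_A(\SN_\D(\Sigma))$. Applying suitable linear forms to the second factor of $u$ gives all the $x_r$. This proves the reverse inclusion.
\end{proof}

\begin{Corollary}\label{cor:finite}
For every $w_0\ge1$ there is a finite list of spherical fusion categories with the following property. Let $\C$ be any unitary tensor category and $g\ge2w_0^2$. Then every irreducible finite-dimensional subrepresentation of $\SN_\C(\Sigma_g^1)$ of weight at most $w_0$ is a quotient of $\SN_\D(\Sigma_g^1)$ for some $\D$ in the list. In particular, Dehn twists act on it with finite order, bounded in terms of $w_0$ alone.
\end{Corollary}

\begin{proof}
The representation $K_g(S)$ is unitary, so each irreducible subrepresentation is also a quotient of it. By Theorem~\ref{thm:rational}, it is then a quotient of some $\SN_\D(\Sigma_g^1)$.

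For a rational pair $(A,\D)$, let $M$ run over the simple objects of $\D$. Since $\Hom_\C(X_i,M)\cong\Hom_{{}_A\C_A}(A\otimes X_i\otimes A,M)$, we have
$$
\sum_M\dim\Hom_\C(X_i,M)\,\dim M\le d_i(\dim A)^2 .
$$
Multiplying by $d_i$ and summing over $i\in S$ gives $\sum_M(\dim M/\dim A)^2\le w(S)$. The dimensions of $\D$ are positive, so they are its Frobenius--Perron dimensions. There are only finitely many fusion categories of bounded Frobenius--Perron dimension, and each has finitely many spherical structures \cite{ENO}.

On $\SN_\D(\Sigma_g^1)$, a Dehn twist is diagonalizable, and its eigenvalues are twists of the Drinfeld center of $\D$ or their inverses. These are roots of unity by Vafa's theorem, see \cite{BK}.
\end{proof}

Call $\C$ \emph{torsion-free} if every haploid symmetric Frobenius algebra in it is isomorphic to $X_i\otimes X_i^\vee$ for some $i$. In view of \cite{CGGH}, this is the notion studied in \cite{AD}. Call a string-net \emph{peripheral} if it is a linear combination of loops parallel to the boundary, including the empty string-net.

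\begin{Corollary}
Let $\C$ be torsion-free. For $g\ge2w(S)$, every invariant vector in $K_g(S)$ is peripheral. If moreover $\C$ has no non-trivial fusion subcategory and $g\ge2w(S)^2$, then all of $K_g(S)$ is peripheral, and the mapping class group acts on it trivially.
\end{Corollary}

\begin{proof}
For $A=X_i\otimes X_i^\vee$, the correlator $v^A$ is a non-zero multiple of the $X_i$-colored loop along the boundary, and ${}_A\C_A\simeq\C$. Now apply Theorems~\ref{thm:inv} and~\ref{thm:rational}.
\end{proof}

Both hypotheses hold for the representation categories of the free unitary quantum groups. They are torsion-free by \cite{AD}, and their free fusion rules exclude non-trivial fusion subcategories. For these categories, the Cardy correlator and its images under boundary loops span all finite-dimensional subrepresentations of weight at most $\sqrt{g/2}$.

\begin{Remark}\label{rem:sharp}
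No bound on $g$ that is independent of $S$ can work in Theorem~\ref{thm:inv}. Fix $g\ge3$ and let $\Pi$ be the fundamental group of the closed surface of genus $g$. For the category of vector spaces graded by a finite group $\Gamma$, the space $\SN(\Sigma_g^1)$ has the basis $\Hom(\Pi,\Gamma)$. The haploid symmetric Frobenius algebras are the twisted group algebras of subgroups. If $H^2(\Gamma,\mathbb C^\times)=0$, then only the group algebra of $\Gamma$ contributes to surjective homomorphisms. Every combination of correlators then has the same coefficient on all of them.

Now let $M_{11}$ be the Mathieu group, which is simple with trivial Schur multiplier. Let $r\ge2$ be the number of normal subgroups of $\Pi$ with quotient $M_{11}$, and take $\Gamma=M_{11}^r$. Then $H^2(\Gamma,\mathbb C^\times)=0$. A surjection $\Pi\to\Gamma$ determines an ordering of these $r$ subgroups, and every ordering occurs \cite{Hall}. The group $\Map(\Sigma_g^1)$ is perfect \cite[Section~5.1]{FM}, so it acts on the $r$ subgroups by even permutations. The sum of all surjections, weighted by the signs of their orderings, is therefore an invariant string-net that is not a combination of correlators.
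\end{Remark}

\begin{thebibliography}{99}\small

\bibitem{AF} Andersen J.E., Fjelstad J., Reducibility of quantum representations of mapping class groups, \emph{Lett. Math. Phys.} \textbf{91} (2010), arXiv:0806.2539.

\bibitem{AD} Arano Y., De Commer K., Torsion-freeness for fusion rings and tensor $C^*$-categories, \emph{J.~Noncommut. Geom.} \textbf{13} (2019), arXiv:1511.07982.

\bibitem{BK} Bakalov B., Kirillov Jr. A., Lectures on tensor categories and modular functors, Amer. Math. Soc., Providence, RI, 2001.

\bibitem{Ba} Barbar A., Automorphism-weighted ensembles from TQFT gravity, arXiv:2511.04311.

\bibitem{CGGH} Carpi S., Gaudio T., Giorgetti L., Hillier R., Haploid algebras in $C^*$-tensor categories and the Schellekens list, \emph{Comm. Math. Phys.} \textbf{402} (2023), arXiv:2211.12790.

\bibitem{De} Deligne P., La cat\'egorie des repr\'esentations du groupe sym\'etrique $S_t$, lorsque $t$ n'est pas un entier naturel, in Algebraic Groups and Homogeneous Spaces, Tata Inst. Fund. Res., Mumbai, 2007, 209--273.

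\bibitem{DGLRS} Draisma J., Gijswijt D., Lov\'asz L., Regts G., Schrijver A., Characterizing partition functions of the vertex model, \emph{J.~Algebra} \textbf{350} (2012), 197--206.

\bibitem{DT} Dunfield N.M., Thurston W.P., Finite covers of random 3-manifolds, \emph{Invent. Math.} \textbf{166} (2006), 457--521.

\bibitem{DS} Dymarsky A., Shapere A., Mass formula for topological boundary conditions from TQFT gravity, arXiv:2602.00224.

\bibitem{ENO} Etingof P., Nikshych D., Ostrik V., On fusion categories, \emph{Ann. of Math.} \textbf{162} (2005), 581--642.

\bibitem{FM} Farb B., Margalit D., A primer on mapping class groups, Princeton University Press, 2012.

\bibitem{FRS} Fuchs J., Runkel I., Schweigert C., TFT construction of RCFT correlators. I.~Partition functions, \emph{Nuclear Phys.~B} \textbf{646} (2002), 353--497.

\bibitem{FSY1} Fuchs J., Schweigert C., Yang Y., String-net construction of RCFT correlators, Springer, Cham, 2022, arXiv:2112.12708.

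\bibitem{FSY2} Fuchs J., Schweigert C., Yang Y., String-net models for pivotal bicategories, arXiv:2302.01468.

\bibitem{Hall} Hall P., The Eulerian functions of a group, \emph{Quart. J. Math.} \textbf{7} (1936), 134--151.

\bibitem{Ha} Hatcher A., On triangulations of surfaces, \emph{Topology Appl.} \textbf{40} (1991), 189--194.

\bibitem{HR} Hofer A., Runkel I., Non-semisimple CFT/TFT correspondence I: General setup, arXiv:2511.21231.

\bibitem{Ki} Kirillov Jr. A., String-net model of Turaev--Viro invariants, arXiv:1106.6033.

\bibitem{LL} Landesman A., Litt D., Canonical representations of surface groups, \emph{Ann. of Math.} \textbf{199} (2024), 823--897.

\bibitem{Mu} M\"uger M., From subfactors to categories and topology.~I, \emph{J.~Pure Appl. Algebra} \textbf{180} (2003), 81--157.

\bibitem{Pr} Procesi C., A formal inverse to the Cayley--Hamilton theorem, \emph{J.~Algebra} \textbf{107} (1987), 63--74.

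\bibitem{Re} Rehren K.-H., Chiral observables and modular invariants, \emph{Comm. Math. Phys.} \textbf{208} (2000), 689--712.

\bibitem{RR} Romaidis I., Runkel I., Mapping class group representations and Morita classes of algebras, arXiv:2106.01454.

\bibitem{SY} Schweigert C., Yang Y., CFT correlators for Cardy bulk fields via string-net models, \emph{SIGMA} \textbf{17} (2021), 040, arXiv:1911.10147.

\bibitem{Wo} Woike L., The construction of correlators in finite rigid logarithmic conformal field theory, arXiv:2507.22841.

\bibitem{Ye} Yeral D., Open modular functors from non-finite tensor categories, arXiv:2602.03519.

\end{thebibliography}

\end{document}
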